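\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\BCL}{\mbox{{\bf r}-}{\bf BCL}(1)_\omega}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ep}{\hfill$\square$}

\title{Wadge degrees of non Borel context free $\om$-languages:\\ a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The non Borel context free $\om$-languages are known to form a single Wadge degree if $0^\sharp$ exists. We prove that in every other case their Wadge degrees contain a copy of each countable partial order, even for real time B\"uchi $1$-counter automata. Hence the Wadge hierarchy of context free $\om$-languages is well founded if and only if it has no infinite antichain, if and only if $0^\sharp$ exists. The proof gives a dichotomy for all analytic sets which strengthens a theorem of Harrington: either analytic games are determined, or $(\mathcal P(\om),\subseteq)$ embeds into the analytic sets, simultaneously for Wadge, Borel and Kleene reducibility. In particular the number of Borel isomorphism types of non Borel analytic sets is either $1$ or $2^{\aleph_0}$.
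\end{abstract}

\noindent{\small{\bf Keywords:} $1$-counter B\"uchi automata; context free $\om$-languages; analytic sets; Wadge degrees; Kleene degrees; determinacy; sharps; Steel forcing.}

\section{Introduction}

An automaton reading infinite words defines a subset of a Cantor space, and the power of a model of automata can be measured by the topological complexity of the sets it defines \cite{LT,Staiger}. The finest usual measure is the Wadge order, given by continuous reductions. On Borel sets this order is well founded and its antichains have at most two elements \cite{Wadge,Kechris}, which is why one speaks of a hierarchy. Context free $\om$-languages belong to the class $\Si^1_1$ of effective analytic sets, and some of them are not Borel \cite{Fin03}. Finkel proved in \cite{Fin06} that every Borel set in $\Si^1_1$ is Wadge equivalent to an $\om$-language accepted by a real time B\"uchi $1$-counter automaton. The Borel ranks of these sets are studied in \cite{KMS,CSW}.

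For non Borel languages, Finkel remarks in \cite{Fin06} that analytic determinacy leaves just one more degree. This is a large cardinal assumption. By theorems of Martin \cite{Martin} and Harrington \cite{Harrington}, $\Si^1_1$ games are determined if and only if $0^\sharp$ exists, and analytic games are determined if and only if every real has a sharp. What does the hierarchy look like when the assumption fails, and is it still a hierarchy?

Two kinds of partial answers are known. On the one hand, Harrington showed that if some real has no sharp then some analytic set is neither Borel nor complete, and the non Borel analytic sets are not all Borel isomorphic \cite{Harrington}; the converse for Borel isomorphism is due to Steel \cite{Steel80}. Finkel showed that the determinacy of Wadge games between $1$-counter languages is equivalent to that of Wadge games between $\Si^1_1$ sets \cite{Fin13}. These results produce intermediate degrees, but they do not exclude a well founded order of small width. On the other hand, Hrbacek, Simpson and Weitkamp \cite{Hrbacek,HS,Weitkamp} studied the much coarser Kleene degrees of analytic sets. They obtained incomparable degrees in the constructible universe $\bL$ and in generic extensions of it. As far as we know, neither incomparable Kleene degrees nor an infinite descending chain of Wadge degrees had been derived from the failure of determinacy alone.

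We prove that there is no intermediate case. If $0^\sharp$ does not exist, then \emph{every countable partial order embeds into the Wadge degrees of non Borel real time $1$-counter languages}, and the first order theory of the Wadge order on context free $\om$-languages is undecidable (Theorem \ref{main}). If some real has no sharp, then \emph{$(\mathcal P(\om),\subseteq)$ embeds into the analytic sets for every reducibility between those of Wadge and Kleene} (Theorem \ref{bold}). Thus analytic determinacy is equivalent to the well foundedness of the Wadge order on analytic sets, to the absence of infinite antichains in it, and to the linearity of the Kleene degrees of analytic sets.

The difficulty is that our hypothesis says little about countable ordinals, and that a reduction may use a real which is not set generic over $\bL$. We therefore test reductions in the models obtained by collapsing a singular cardinal $\lambda$. Each $\lambda$ has a finite \emph{depth}, and infinitely many depths occur. We build coanalytic sets $D_n$ such that, after the collapse, $D_n$ is a weak oracle unless $n$ is the depth of $\lambda$. In that case it computes something which no weak oracle can compute.

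Three ingredients are borrowed. Tagged trees are due to Steel \cite{Steel78}. Their use against codes for levels of $\bL$, which display their subsets of a countable ordinal at a bounded Borel rank, is Harrington's idea \cite{Harrington}; see also \cite{Sami}. The depth function and the argument for its unboundedness come from work of S.~D.~Friedman on class forcing \cite{Fri99,Fri00}.

Sections 2 and 3 recall the automata and the reducibilities. Section 4 studies the weak oracles, which we call slim sets. The sets $D_n$ and the dichotomy for analytic sets are in Section 5, and the results on $\om$-languages are in Section 6. We work in {\bf ZFC}.

\section{One-counter automata}

For a finite alphabet $\Si$ with at least two letters, $\Si^\om$ carries the product topology. The cylinder of the $\om$-words beginning with $u$ is written $[u]$, and the complement of $A\subseteq\Si^\om$ is written $A^-$. All these spaces are identified with $2^\om$ by recursive homeomorphisms when this is convenient.

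\begin{definition}
A real time B\"uchi $1$-counter automaton is a tuple $(K,\Si,\Delta,q_0,F)$, where $K$ is a finite set of states, $q_0\in K$, $F\subseteq K$ and
$$\Delta\subseteq K\times\Si\times\{0,1\}\times K\times\{-1,0,1\}.$$
A transition $(q,a,i,q',j)$ leads from the configuration $(q,c)\in K\times\om$ to $(q',c+j)$ while reading $a$, provided that $i=\min(c,1)$ and $c+j\geq0$. An $\om$-word is accepted if some run on it from $(q_0,0)$ visits $F$ infinitely often.
\end{definition}

The accepted $\om$-languages form the class $\BCL$. If ${\bf CFL}_\om$ denotes the class of context free $\om$-languages, then $\BCL\subseteq{\bf CFL}_\om\subseteq\Si^1_1$ \cite{Staiger}. As usual $\Si^1_1$ and $\Pi^1_1$ are the lightface classes. The words \emph{analytic} and \emph{coanalytic} allow real parameters.

\begin{theorem}[Finkel \cite{Fin06}]\label{coding}
Let $A\subseteq\Si^\om$ be in $\Si^1_1$. There are a finite alphabet $\Gamma$, a continuous injection $\iota:\Si^\om\to\Gamma^\om$, and a difference $O$ of two closed subsets of $\Gamma^\om$, disjoint from the range of $\iota$, such that $\iota(A)\cup O\in\BCL$.
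\end{theorem}

This is the construction of Sections 4 and 5 of \cite{Fin06}, whose automata do not depend on $A$ being Borel. In the notation of that paper $\iota=\phi_K\circ h_K\circ\theta_S$, and $O$ is the range of $\phi_K$ minus the range of $\phi_K\circ h_K$.

\section{Wadge and Kleene reducibilities}

We write $A\leq_W B$ if $A=f^{-1}(B)$ for a continuous map $f$. If $f$ is only required to be Borel, we speak of Borel reducibility. The Wadge degrees are the classes of the equivalence $\equiv_W$ associated with $\leq_W$.

The following fact is well known. If $a^\sharp$ exists, then games whose payoff is a Boolean combination of $\Si^1_1(a)$ sets are determined (Martin; see \cite{DuBose}). Let $A\in\Si^1_1(a)$, and let $U\in\Si^1_1$ be complete for analytic sets. The Wadge game gives $U\leq_W A$ or $A^-\leq_W U$, and in the second case $A$ is Borel by Souslin's theorem. Thus:

\begin{theorem}\label{sharp}
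If $a^\sharp$ exists, every non Borel $\Si^1_1(a)$ set is complete for analytic sets under $\leq_W$.
\end{theorem}

A set $A$ is \emph{Kleene reducible} to $B$, written $A\leq_K B$, if its characteristic function $\chi_A$ is recursive in $\chi_B$, the functional ${}^2E$ and a real, in the sense of \cite{Kleene}; see \cite{HS}. For a fixed input, the subcomputations can be numbered by integers. Kleene's schemes then take the following form, which the reader may take as the definition.

\begin{definition}\label{program}
A \emph{program} assigns to each $i\in\om$ an instruction of one of the following types, where $j\in\om$, $c:\om\to\om$ and the Borel map $f:2^\om\to\om$ depend on $i$:
\begin{enumerate}
\item[(1)] $v(i)=f(x)$;
\item[(2)] $v(i)=v(c(v(j)))$;
\item[(3)] $v(i)=\max_{k\in\om}\min(1,v(c(k)))$;
\item[(4)] $v(i)=\chi_B\big(\langle\min(1,v(c(k))):k\in\om\rangle\big)$.
\end{enumerate}
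A right-hand side is defined only if all the values of $v$ occurring in it are defined. Given an oracle $B\subseteq2^\om$ and an input $x\in2^\om$, we define an increasing sequence of partial functions $v_\xi$ from $\om$ to $\om$. The function $v_0$ is empty, $v_{\xi+1}(i)$ is the right-hand side of instruction $i$ evaluated with $v_\xi$, and unions are taken at limits. Let $v_\infty$ be the union of all $v_\xi$. Then $A\leq_K B$ if some program gives $v_\infty(0)=\chi_A(x)$ for every input $x$.
\end{definition}

The relation $\leq_K$ is a preorder which contains Borel reducibility, hence $\leq_W$. Every set is Kleene equivalent to its complement.

\begin{lemma}\label{absolute}
Let $A$ and $B$ be coanalytic with $A\leq_K B$. Then $A\leq_K B$ in every forcing extension, the two sets being reinterpreted by their definitions.
\end{lemma}

\begin{proof}
Let the real $r$ code a program reducing $A$ to $B$, together with the parameters of $A$ and $B$. Let $M$ be a countable transitive model of {\bf ZFC} without the power set axiom, containing $r$ and an input $x$. Borel maps and membership in $A$ and $B$ are absolute for $M$. So $M$ computes $v_\xi$ correctly for each ordinal $\xi\in M$. By replacement in $M$, we have $v_{\xi+1}=v_\xi$ for some $\xi\in M$. Hence $M$ computes $v_\infty$ correctly.

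Every real lies in such a model. Therefore, provably in {\bf ZFC}, the program reduces $A$ to $B$ if and only if it does so in every such $M$ containing $r$. This statement is $\Pi^1_2(r)$, and Shoenfield's absoluteness theorem applies. \ep
\end{proof}

\section{Kleene reductions to slim sets}

Let $Y$ be the Cantor space of subsets of $\om^{<\om}$. For $S\subseteq\om_1$, let $\WF_S\subseteq Y$ be the set of nonempty well founded trees whose rank, that is the rank of the root, belongs to $S$.

\begin{definition}
A set $B\subseteq2^\om$ is \emph{slim} if there are Borel maps $g_k:2^\om\to2^\om$, for $k\in\om$, such that the set
$$B_r=\{x\in B\mid g_k(x)\neq r\mbox{ for all }k\}$$
is Borel for uncountably many $r\in2^\om$.
\end{definition}

This section is devoted to the following result.

\begin{proposition}\label{slim}
If $B$ is slim and $S$ is unbounded in $\om_1$, then $\WF_S\not\leq_K B$.
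\end{proposition}

Here is the plan. A Borel set cannot tell a generic ill founded tree from a generic well founded tree of large rank. On generic trees a slim oracle can be replaced, one query at a time, by a Borel set. Finally, a computation on a suitable generic ill founded tree stops early enough to be copied on a well founded one.

Let $0<\alpha<\om_1$. The \emph{$\alpha$-tags} are $-1$, the ordinals below $\alpha$, and $\infty$. We put $-1$ below and $\infty$ above all ordinals. We write $s\prec t$ if $s<t$ or $s=t\in\{-1,\infty\}$. An \emph{$\alpha$-tagging} is a map $h$ from $\om^{<\om}$ to the $\alpha$-tags such that $h(\sigma k)\prec h(\sigma)$ for all $\sigma$ and $k$. With the product of the discrete topologies, the $\alpha$-taggings form a Polish space $T_\alpha$. The map $h\mapsto y_h=\{\sigma\mid h(\sigma)\neq-1\}$ from $T_\alpha$ to $Y$ is continuous.

An \emph{$\alpha$-condition} is a map from a finite, possibly empty, subtree of $\om^{<\om}$ to the $\alpha$-tags which satisfies the same inequalities. It extends to a tagging by the value $-1$. Let $P_\alpha$ be the countable set of $\alpha$-conditions. The sets $[p]_\alpha=\{h\in T_\alpha\mid p\subseteq h\}$, for $p\in P_\alpha$, form a basis of $T_\alpha$. A set $A\subseteq Y$ is \emph{$\alpha$-meager at $p$} if $\{h\in[p]_\alpha\mid y_h\in A\}$ is meager in $T_\alpha$. We omit ``at $p$'' when $p$ is empty.

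For comeager many $h\in T_\alpha$, every $\alpha$-tag $t\prec h(\sigma)$ is the tag of a child of $\sigma$, for every $\sigma$. Call such an $h$ \emph{full}. If $h$ is full and tags the root with an ordinal $\beta$, then $y_h$ is well founded of rank $\beta$. If it tags the root with $\infty$, then $y_h$ is ill founded.

For two conditions, $p\sim_\gamma q$ means that they have the same domain and that $\min(p(\sigma),\gamma)=\min(q(\sigma),\gamma)$ on this domain. The next lemma is Steel's retagging lemma \cite{Steel78}, which we prove in the form we need.

\begin{lemma}\label{retag}
Let $1\leq\xi<\om_1$, let $A\subseteq Y$ be ${\bf\Si}^0_\xi$, and let $\alpha,\alpha'\geq\om\xi$ be countable. Let $p\in P_\alpha$ and $q\in P_{\alpha'}$ with $p\sim_{\om\xi}q$. Then $A$ is $\alpha$-meager at $p$ if and only if it is $\alpha'$-meager at $q$.
\end{lemma}

\begin{proof}
We first show that for $\zeta<\xi$ and $p\subseteq p'\in P_\alpha$ there is $q'\in P_{\alpha'}$ with $q\subseteq q'$ and $p'\sim_{\om\zeta}q'$. Call the nodes of $\dom(p')\setminus\dom(p)$ new. If $\sigma$ is new and $p'(\sigma)<\om\zeta$, put $q'(\sigma)=p'(\sigma)$. If $\sigma$ is new and $p'(\sigma)\geq\om\zeta$, put $q'(\sigma)=\om\zeta+l(\sigma)$. Here $l(\sigma)$ is the greatest length of a sequence $\tau$ such that $\sigma\tau\in\dom(p')$ and $p'(\sigma\tau)\geq\om\zeta$.

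The inequality $q'(\sigma k)\prec q'(\sigma)$ is clear unless $\sigma$ is old, $\sigma k$ is new and $p'(\sigma k)\geq\om\zeta$. In that case, if $q(\sigma)\geq\om\zeta+\om$ there is nothing to check. Otherwise $q(\sigma)=p(\sigma)$ is an ordinal, so the tags of $p'$ which are at least $\om\zeta$ strictly decrease along the extensions of $\sigma$. This gives $q'(\sigma k)\leq p'(\sigma k)<q(\sigma)$.

We now argue by induction on $\xi$. By symmetry, assume that $A$ is not $\alpha$-meager at $p$. If $\xi=1$, there is $p'\supseteq p$ such that $A$ contains every $y\in Y$ with $y\cap\dom(p')=\{\sigma\in\dom(p')\mid p'(\sigma)\neq-1\}$. Take $q'\supseteq q$ with $q'\sim_0p'$. Then $y_h\in A$ for every $h\in[q']_{\alpha'}$.

If $\xi>1$, the Baire property gives $1\leq\zeta<\xi$, a ${\bf\Pi}^0_\zeta$ set $A'\subseteq A$ and $p'\supseteq p$ such that $Y\setminus A'$ is $\alpha$-meager at $p'$. Take $q'\supseteq q$ with $q'\sim_{\om\zeta}p'$. By induction $Y\setminus A'$ is $\alpha'$-meager at $q'$. In both cases $A$ is not $\alpha'$-meager at $q$. \ep
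\end{proof}

Call a subset of $Y$ \emph{negligible} if it is $\alpha$-meager for all large enough $\alpha<\om_1$. The negligible sets form a $\sigma$-ideal. So the sets which differ from a Borel set by a negligible set form a $\sigma$-algebra $\mathcal M$. By Lemma \ref{retag}, for each $A\in\mathcal M$ all large enough $\gamma<\om_1$ have the following property.

\begin{quote}
$(\ast)$ For all countable $\alpha,\alpha'\geq\gamma$, the set $\{h\in T_\alpha\mid y_h\in A\}$ has the Baire property. Moreover, if $p\in P_\alpha$, $q\in P_{\alpha'}$ and $p\sim_\gamma q$, then $A$ is $\alpha$-meager at $p$ if and only if it is $\alpha'$-meager at $q$.
\end{quote}

We say that $A\in\mathcal M$ is \emph{large at $q$} if it is not $\alpha$-meager at $q$ for one, equivalently for every, $\alpha\geq\gamma$ with $q\in P_\alpha$.

\begin{lemma}\label{query}
If $B$ is slim and $F:Y\to2^\om$ is $\mathcal M$-measurable, then $F^{-1}(B)\in\mathcal M$.
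\end{lemma}

\begin{proof}
Changing $F$ on a negligible set, we may assume that it is Borel. The maps $g_k\circ F$ are then Borel. So there is a single $\xi<\om_1$ such that all the sets
$$Z_{k,r}=\{y\in Y\mid g_k(F(y))=r\}\qquad(k\in\om,\ r\in2^\om)$$
are ${\bf\Si}^0_\xi$. For fixed $k$ these sets are pairwise disjoint, so all but countably many of them are $\om\xi$-meager. We can therefore choose $r$ such that $B_r$ is Borel and every $Z_{k,r}$ is $\om\xi$-meager. By Lemma \ref{retag}, applied to the empty condition, every $Z_{k,r}$ is negligible. Outside $\bigcup_kZ_{k,r}$, the set $F^{-1}(B)$ agrees with the Borel set $F^{-1}(B_r)$. \ep
\end{proof}

Fix a slim oracle $B$ and a program with inputs in $Y$. For $\xi<\om_1$, let $H(i,m,\xi)$ be the set of inputs for which $v_\xi(i)=m$, and let $H(i,\xi)=\bigcup_mH(i,m,\xi)$. All these sets are in $\mathcal M$, by induction on $\xi$. Instructions of type (4) are handled by Lemma \ref{query}, and the other cases only use countable Boolean operations. Let $G(\xi)<\om_1$ satisfy $(\ast)$ for all the sets $H(i,m,\xi)$ and $H(i,\xi)$, where $i,m\in\om$.

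\begin{lemma}\label{closure}
There is a limit ordinal $\alpha<\om_1$, closed under $G$, such that for comeager many $h\in T_\alpha$ we have $v_\infty=v_\alpha$ on the input $y_h$.
\end{lemma}

\begin{proof}
For a condition $q$ and $j\in\om$, let $b(q,j)$ be the least $\xi<\om_1$ such that $H(j,\xi)$ is large at $q$, or $0$ if there is none. Let $C$ be the set of limit ordinals $\gamma<\om_1$ which are closed under $G$ and satisfy $b(q,j)<\gamma$ for all $q\in P_\gamma$ and $j\in\om$. This set is closed and unbounded. Let $\alpha$ be a limit point of $C$.

It suffices to show that $H(i,\alpha+1)\setminus H(i,\alpha)$ is $\alpha$-meager for every $i$. For instructions of types (1) and (2) this set is empty, because $\alpha$ is a limit. For types (3) and (4) it equals
$$Z=\bigcap_kH(c(k),\alpha)\setminus H(i,\alpha).$$
We have $H(j,\alpha)=\bigcup_{\xi<\alpha}H(j,\xi)$, and $\alpha$ is closed under $G$. So the preimage of $Z$ in $T_\alpha$ has the Baire property. Suppose that it is not meager. Then it is comeager in some $[p]_\alpha$. Choose $\gamma\in C\cap\alpha$ with $p\in P_\gamma$.

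Let $j=c(k)$ for some $k$, and let $p\subseteq q\in P_\alpha$. Replace every tag of $q$ which is at least $\gamma$ by $\infty$. The result is a condition $q^*\in P_\gamma$ with $p\subseteq q^*$ and $q^*\sim_\gamma q$. Since $q^*$ extends $p$, some $H(j,\xi)$ with $\xi<\alpha$ is not $\alpha$-meager at $q^*$. It is then large at $q^*$. Hence $H(j,b)$ is large at $q^*$, where $b=b(q^*,j)<\gamma$. As $G(b)<\gamma$, property $(\ast)$ shows that $H(j,b)$ is not $\alpha$-meager at $q$. The same is true of the bigger set $H(j,\gamma)$.

This holds for every $q\supseteq p$, so the complement of $H(j,\gamma)$ is $\alpha$-meager at $p$. Consequently, for comeager many $h\in[p]_\alpha$, all the values $v_\gamma(c(k))$ are defined on the input $y_h$. Then $y_h\in H(i,\gamma+1)\subseteq H(i,\alpha)$, which contradicts the choice of $p$. \ep
\end{proof}

\noindent{\it End of Proof of Proposition \ref{slim}.}
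Suppose that the program reduces $\WF_S$ to $B$, and take $\alpha$ as in Lemma \ref{closure}. For a tag $t$, let $p_t$ be the condition which only tags the root, with $t$. For comeager many $h\in[p_\infty]_\alpha$ the tree $y_h$ is ill founded and $v_\alpha(0)=0$. So there is $\xi<\alpha$ such that $H(0,0,\xi)$ is not $\alpha$-meager at $p_\infty$.

Choose $\beta\in S$ with $\beta\geq G(\xi)$. Then $p_\beta\sim_{G(\xi)}p_\infty$. By $(\ast)$, the set $H(0,0,\xi)$ is not $(\beta+1)$-meager at $p_\beta$. It therefore contains $y_h$ for some full $h$ extending $p_\beta$. This tree belongs to $\WF_S$, and the program answers $0$ on it. This is a contradiction. \ep

\section{Kleene degrees of analytic sets}

Given a sequence $(D_n)_{n\in\om}$ of subsets of $2^\om$ and $b\subseteq\om$, we write
$$D(b)=\{0^m1x\mid m\in b,\ x\in D_m\}.$$
We first prove the following theorem.

\begin{theorem}\label{indep}
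There is a uniformly $\Pi^1_1$ sequence $(D_n)_{n\in\om}$ of non Borel sets such that, if $0^\sharp$ does not exist, the set
$$N=\{n\in\om\mid D_n\not\leq_K D(\om\setminus\{n\})\}$$
is infinite.
\end{theorem}

An element of $D_n$ will be a well founded tree of some rank $\beta$, together with a code for a level of $\bL$. Usually this level is $\bL_\beta$. When $\bL_\beta$ has a largest cardinal and gives it depth $n$, the code stops at that cardinal and hides the rest.

We use two theorems of Jensen. Cardinals and cofinalities are those of the universe unless $\bL$ is mentioned. The first is a consequence of the covering lemma; see \cite[Chapter 18]{Jech}.

\begin{theorem}[Jensen]\label{covering}
Assume that $0^\sharp$ does not exist. Then every limit ordinal $\alpha\geq\aleph_2$ with $\cf(\alpha)<|\alpha|$ is singular in $\bL$, and $(\lambda^+)^{\bL}=\lambda^+$ for every singular cardinal $\lambda$.
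\end{theorem}

The second is the global square principle \cite{Jensen}; see also \cite{FK,Fri00}.

\begin{theorem}[Jensen]\label{square}
There is a sequence $(C_\alpha)$, indexed by the limit ordinals which are singular in $\bL$ and $\Si_1$-definable over $\bL$ without parameters, with the following properties. The set $C_\alpha$ is closed and unbounded in $\alpha$, and its order type is less than $\alpha$. If $\gamma<\alpha$ is a limit point of $C_\alpha$, then $\gamma$ is singular in $\bL$ and $C_\gamma=C_\alpha\cap\gamma$.
\end{theorem}

The definability holds because $C_\alpha$ is constructed in a uniform and absolute way from the first level of $\bL$ over which $\alpha$ is singular. Put $o(\alpha)=\ot(C_\alpha)$. This is a partial function with $o(\alpha)<\alpha$. The \emph{depth} $d(\alpha)\in\om$ is the number of times $o$ can be applied starting from $\alpha$. The argument for the next lemma is Friedman's \cite{Fri99}.

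\begin{lemma}\label{depth}
If $0^\sharp$ does not exist, the depths of singular cardinals are unbounded in $\om$.
\end{lemma}

\begin{proof}
Let $\mu_k=\aleph_{2k+1}$. We show by induction on $k$ that, if $\cf(\theta)\geq\mu_k$, every closed unbounded $E\subseteq\theta$ has an element of depth at least $k$. This is trivial for $k=0$.

Let $\cf(\theta)\geq\mu_{k+1}=\mu_k^{++}$. Choose a limit point $\alpha<\theta$ of $E$ with $\alpha>\mu_k^+$ and $\cf(\alpha)=\mu_k$. By Theorem \ref{covering}, $C_\alpha$ is defined. The limit points of $C_\alpha$ which belong to $E\cap\alpha$ form a closed unbounded subset $E'$ of $\alpha$. For $\gamma\in E'$ we have $o(\gamma)=\ot(C_\alpha\cap\gamma)$. So $\{o(\gamma)\mid\gamma\in E'\}$ is closed and unbounded in $o(\alpha)$, an ordinal of cofinality $\mu_k$. By induction there is $\gamma\in E'$ with $d(o(\gamma))\geq k$, that is $d(\gamma)\geq k+1$.

Now take $\theta=\aleph_{\mu_k}$, and let $E$ consist of the cardinals $\aleph_\xi$ for nonzero limit ordinals $\xi<\mu_k$. All of them are singular. \ep
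\end{proof}

Fix a $\Si_1$ formula defining $o$ over $\bL$. Over $\bL_\beta$ it defines a restriction $o_\beta$ of $o$, and we let $d_\beta$ be the depth computed with $o_\beta$. An infinite ordinal $\kappa<\beta$ is a \emph{$\beta$-cardinal} if $\bL_\beta$ contains no map from a smaller ordinal onto $\kappa$. Put
$$\rho_n(\beta)=\begin{cases}\kappa&\mbox{if $\kappa$ is the largest $\beta$-cardinal and $d_\beta(\kappa)=n$,}\\ \beta&\mbox{if there is no such $\kappa$.}\end{cases}$$

\begin{definition}
$D_n$ is the set of pairs $(y,z)\in Y\times2^{\om\times\om}$ such that $y$ is a nonempty well founded tree, of rank $\beta$ say, and $(\om,z)$ is isomorphic to $(\bL_{\rho_n(\beta)},\in)$.
\end{definition}

We view $D_n$ as a subset of $2^\om$. Membership in $D_n$ is a $\Si_1$ statement of set theory about $n,y,z$. When it is true, its witnesses (the rank function of $y$, the level $\bL_\beta$, the transitive collapse of $z$) lie in every admissible set containing $y$ and $z$. By the Spector--Gandy theorem, $D_n$ is $\Pi^1_1$ uniformly in $n$. It is not Borel, by the boundedness theorem, since its projection on $Y$ consists of well founded trees of unbounded ranks.

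\begin{lemma}\label{rho}
Let $\lambda$ be a singular cardinal with $(\lambda^+)^{\bL}=\lambda^+$, and let $n=d(\lambda)$.
\begin{enumerate}
\item[(a)] $\rho_n(\beta)=\lambda$ for unboundedly many $\beta<\lambda^+$.
\item[(b)] For every $\gamma<\lambda^+$ there is $\beta_1<\lambda^+$ such that $\rho_m(\beta)\geq\gamma$ whenever $m\neq n$ and $\beta_1\leq\beta<\lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\bL_{\lambda^+}$ is a $\Si_1$-elementary substructure of $\bL$. So some $\bL_{\beta_0}$, with $\lambda<\beta_0<\lambda^+$, contains witnesses for the $n$ successive applications of $o$ to $\lambda$. For $\beta\geq\beta_0$, the ordinal $\lambda$ is a $\beta$-cardinal and $d_\beta(\lambda)=n$. Since $(\lambda^+)^{\bL}=\lambda^+$, each ordinal in $(\lambda,\lambda^+)$ is the image of $\lambda$ under a map in $\bL_{\lambda^+}$.

(a) By regularity of $\lambda^+$, there are unboundedly many $\beta\in[\beta_0,\lambda^+)$ such that $\bL_\beta$ contains such a map for each ordinal in $(\lambda,\beta)$. For these, $\lambda$ is the largest $\beta$-cardinal.

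(b) Choose $\beta_1\geq\max(\beta_0,\gamma)$ such that $\bL_{\beta_1}$ contains such a map for each ordinal in $(\lambda,\gamma)$. Let $\beta\geq\beta_1$ and $m\neq n$. If $\rho_m(\beta)=\beta$ we are done. Otherwise $\kappa=\rho_m(\beta)$ is the largest $\beta$-cardinal, so $\kappa\geq\lambda$. It differs from $\lambda$ because $d_\beta(\kappa)=m$, and it is not in $(\lambda,\gamma)$ by the choice of $\beta_1$. Hence $\kappa\geq\gamma$. \ep
\end{proof}

\begin{lemma}\label{collapse}
Let $\lambda$ and $n$ be as in Lemma \ref{rho}. The following hold in the extension by the collapse $\Col(\om,\lambda)$.
\begin{enumerate}
\item[(a)] $\WF_S\leq_W D_n$ for some unbounded $S\subseteq\om_1$.
\item[(b)] The set $B=D(\om\setminus\{n\})$ is slim.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the extension. There $\lambda$ is countable and $\om_1$ is the old $\lambda^+$, while $\bL$ and the functions $\rho_m$ are unchanged.

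(a) Choose $z_0$ with $(\om,z_0)\cong(\bL_\lambda,\in)$, and let $S=\{\beta<\om_1\mid\rho_n(\beta)=\lambda\}$. This set is unbounded by Lemma \ref{rho}(a), and $y\mapsto(y,z_0)$ reduces $\WF_S$ to $D_n$.

(b) For a relation $z$ on $\om$, define by induction on $\xi<\lambda$ when $j\in\om$ \emph{represents} $\xi$ in $z$. This means that every $z$-predecessor of $j$ represents some $\zeta<\xi$, and that every $\zeta<\xi$ is represented by some $z$-predecessor of $j$. For fixed $j$ and $\xi$ this is a Borel condition on $z$. If $(\om,z)$ is isomorphic to a transitive set, it says that the isomorphism sends $j$ to $\xi$.

Fix a bijection $e:\om\to\lambda$. For $x=0^m1(y,z)$, let $g_k(x)$ be the characteristic function of the set of $i\in\om$ such that some $z$-predecessor of $k$ represents $e(i)$. Put also $g_k(0^\om)=0^\om$. The maps $g_k$ are Borel.

Let $X\subseteq\lambda$ be constructible, and let $r$ be the characteristic function of $e^{-1}(X)$. There are uncountably many such $r$, since $(\lambda^+)^{\bL}=\om_1$. We show that $B_r$ is Borel.

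By condensation $X\in\bL_\gamma$ for some $\gamma<\om_1$. Take $\beta_1$ as in Lemma \ref{rho}(b). If $x=0^m1(y,z)\in B$ and $y$ has rank at least $\beta_1$, then $z$ codes a level of $\bL$ which contains $X$. Hence $g_k(x)=r$ for some $k$. It follows that $B_r$ is the intersection of the Borel set $\{x\mid\forall k\ g_k(x)\neq r\}$ with the set of elements of $B$ whose tree has rank less than $\beta_1$. The latter is a countable union, over $m\neq n$ and $\beta<\beta_1$, of the sets
$$\{0^m1(y,z)\mid y\in\WF_{\{\beta\}},\ (\om,z)\cong(\bL_{\rho_m(\beta)},\in)\}.$$
These sets are Borel, because the isomorphism class of a countable structure is Borel \cite{Kechris}. \ep
\end{proof}

\noindent{\it End of Proof of Theorem \ref{indep}.}
Assume that $0^\sharp$ does not exist. Let $\lambda$ be a singular cardinal and $n=d(\lambda)$. By Theorem \ref{covering}, Lemma \ref{collapse} applies. Suppose that $D_n\leq_K D(\om\setminus\{n\})$. By Lemma \ref{absolute} this remains true after collapsing $\lambda$. In that model, some $\WF_S$ with $S$ unbounded is then Kleene reducible to a slim set. This contradicts Proposition \ref{slim}, which holds there since it is a theorem of {\bf ZFC}. Thus $N$ contains the depth of every singular cardinal, and it is infinite by Lemma \ref{depth}. \ep

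\medskip
Jensen's two theorems and condensation hold for $\bL[a]$, for any real $a$, with $a^\sharp$ in place of $0^\sharp$ and with $a$ as a parameter. So the same proof gives Theorem \ref{indep} for $\Pi^1_1(a)$ sets when $a^\sharp$ does not exist. We obtain the dichotomy for analytic sets.

\begin{theorem}\label{bold}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] Every real has a sharp, and all non Borel analytic sets are Wadge equivalent.
\item[(b)] There are non Borel analytic sets $A_b\subseteq2^\om$, for $b\subseteq\om$, such that
$$b\subseteq b'\iff A_b\leq_W A_{b'}\iff A_b\leq_K A_{b'}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The two cases exclude each other. If every real has a sharp, (a) follows from Theorem \ref{sharp}. Otherwise take $(D_n)$ and $N$ from the relativized Theorem \ref{indep}.

If $b\subseteq b'$ then $D(b)\leq_W D(b')$: send $0^m1x$ to $0^\om$ when $m\notin b$, and fix all other points. Conversely, let $n\in(b\cap N)\setminus b'$. Then $D_n\leq_W D(b)$ and $D(b')\leq_W D(\om\setminus\{n\})$, so $D(b)\not\leq_K D(b')$.

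Enumerate $N$ as $n_0<n_1<\cdots$, and let $A_b$ be the complement of $D(\{n_0\}\cup\{n_{i+1}\mid i\in b\})$. It is not Borel, because $D_{n_0}$ is not. \ep
\end{proof}

\begin{corollary}
Each of the following is equivalent to the determinacy of analytic games.
\begin{enumerate}
\item[(a)] The Wadge order on analytic sets is well founded.
\item[(b)] The Wadge order on analytic sets has no infinite antichain.
\item[(c)] Any two analytic sets are comparable under $\leq_K$.
\item[(d)] There are fewer than $2^{\aleph_0}$ Borel isomorphism types of non Borel analytic sets.
\end{enumerate}
The number of types in (d) is either $1$ or $2^{\aleph_0}$.
\end{corollary}

\begin{proof}
Under analytic determinacy, Theorem \ref{bold}(a) and the structure of the Borel Wadge degrees give (a), (b) and (c), and there is only one type by \cite{Steel80}. Otherwise Theorem \ref{bold}(b) holds and refutes (a), (b) and (c). A Borel isomorphism between two sets extends to one between Borel supersets \cite[Section 12]{Kechris}. So Borel isomorphic non Borel sets are Borel reducible to each other, and the $A_b$ have pairwise distinct types. \ep
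\end{proof}

\section{Wadge degrees of $\om$-languages in $\BCL$}

We now come to the main result on $\om$-languages.

\begin{theorem}\label{main}
Let $\mathcal C$ be a class with $\BCL\subseteq\mathcal C\subseteq\Si^1_1$, for instance ${\bf CFL}_\om$.
\begin{enumerate}
\item[(a)] If $0^\sharp$ exists, the non Borel members of $\mathcal C$ form a single Wadge degree, which lies above all Borel sets.
\item[(b)] If $0^\sharp$ does not exist, every countable partial order embeds into the Wadge degrees of the non Borel members of $\mathcal C$. Moreover the first order theory of the Wadge degrees of $\mathcal C$ is undecidable.
\end{enumerate}
\end{theorem}

Two things remain to be done. First, the equality of the Wadge degrees of $\BCL$ and of $\Si^1_1$ is proved in \cite{Fin06} for Borel sets, by means of the Borel Wadge hierarchy. We need it for all sets, without determinacy. Secondly, the embedding of Theorem \ref{bold} uses $N$ as a parameter, and we do not know that $N$ has an infinite recursive subset. We shall remove this parameter by using only the pattern of equalities in finite sequences of elements of $N$.

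\begin{lemma}\label{transfer}
Every set in $\Si^1_1$ is Wadge equivalent to an $\om$-language in $\BCL$.
\end{lemma}

\begin{proof}
For Borel sets this is the main theorem of \cite{Fin06}. So let $A\subseteq\Si^\om$ be a $\Si^1_1$ set which is not ${\bf\Delta}^0_2$.

We recall that every ${\bf\Delta}^0_2$ set $Q$ is Wadge reducible to every set $R$ which is not ${\bf\Delta}^0_2$. Indeed, by Baire's characterization of functions of class $1$, there is a nonempty closed set $P$ in which $R$ and $R^-$ are both dense. Also $\chi_Q(w)$ is the limit of guesses computed from the prefixes of $w$. The reduction writes, letter by letter, a point of $P$ whose membership in $R$ agrees with the current guess. When the guess changes, it switches to another point of $P$ extending what has been written.

Let $X=\iota(A)\cup O$ be given by Theorem \ref{coding}. The map $\iota$ reduces $A$ to $X$. For the converse, let $F$ be the set of $x\in\Si^\om$ such that $A\cap[u]$ is not ${\bf\Delta}^0_2$ for any prefix $u$ of $x$. It is closed, and it is nonempty by compactness. The complement of $\iota(F)$ is the disjoint union of the maximal cylinders $[t]$ which it contains.

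Fix such a $t$. The compact set $\iota^{-1}([t])$ misses $F$, so $A$ is ${\bf\Delta}^0_2$ on it. Hence $X\cap[t]$ is ${\bf\Delta}^0_2$. By maximality there is $x_t\in F$ such that $\iota(x_t)$ agrees with $t$ on the first $|t|-1$ letters. Let $u_t$ be the prefix of $x_t$ of length $|t|$. Since $A\cap[u_t]$ is not ${\bf\Delta}^0_2$, there is a continuous map from $[t]$ to $[u_t]$ reducing $X\cap[t]$ to $A\cap[u_t]$.

Let $g$ be the union of these maps and of the restriction of $\iota^{-1}$ to $\iota(F)$. Then $X=g^{-1}(A)$. Only the continuity of $g$ at a point $\iota(x)$ with $x\in F$ has to be checked. Suppose that points $w_j\in[t_j]$ converge to $\iota(x)$. Then $|t_j|$ tends to infinity, so $\iota(x_{t_j})$ converges to $\iota(x)$, and $x_{t_j}$ converges to $x$. Therefore $g(w_j)$ converges to $x=g(\iota(x))$. \ep
\end{proof}

Let $s$ be a finite sequence of integers in which each term occurs exactly twice. Join two terms $m\neq n$ by an edge if $mnmn$ or $nmnm$ is a subsequence of $s$. We call $s$ a \emph{cycle word of size $k$} if the resulting graph is a cycle with $k\geq3$ vertices. We use three simple facts.
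\begin{enumerate}
\item[(i)] For distinct integers $n_1,\ldots,n_k$, the sequence $n_1n_k\;n_2n_1\;n_3n_2\cdots n_kn_{k-1}$ is a cycle word of size $k$. Its edges join $n_i$ to $n_{i+1}$, and $n_k$ to $n_1$.
\item[(ii)] Consecutive terms of a cycle word are different, since its graph has no isolated vertex.
\item[(iii)] If one cycle word is a subsequence of another, they have the same size. Indeed the first graph is an induced subgraph of the second.
\end{enumerate}

Fix a recursive list $(s_e)_{e\in\om}$ of the cycle words in which each appears infinitely often. Let $k_e+3$ be the size of $s_e$. An $\om$-word over $\{0,1,\#\}$ \emph{ends at $(e,j)$ with tail $x$} if it has the form
$$0^e1\,u_1\#u_2\#\cdots u_{j-1}\#\,x,$$
where $1\leq j\leq|s_e|$, the $u_i$ are finite binary words and $x\in2^\om$. For $a\subseteq\om$, let $W_a$ be the set of words which end at some $(e,j)$ with $k_e\in a$ and with a tail in $D_{s_e(j)}$. Here $(D_n)$ is the lightface sequence of Theorem \ref{indep}. If $a$ is recursive then $W_a$ is $\Pi^1_1$. If $a$ is nonempty then $W_a$ is not Borel, since some $D_n$ reduces to it.

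\begin{lemma}\label{patterns}
If $0^\sharp$ does not exist, then $W_a\leq_W W_b$ if and only if $a\subseteq b$.
\end{lemma}

\begin{proof}
If $a\subseteq b$, send to $0^\om$ the words beginning with $0^e1$ where $k_e\notin a$, and fix all other words. This is a continuous reduction.

Conversely let $f$ be a continuous reduction of $W_a$ to $W_b$, and let $k\in a$. Since $N$ is infinite, (i) gives an $e$ with $k_e=k$ such that all terms of $s=s_e$ are in $N$.

\begin{claim}
Let $1\leq j\leq|s|$ and $t=0^e1u_1\#\cdots u_{j-1}\#$, where the $u_i$ are binary words. There is $x\in2^\om$ such that $f(tx)$ ends at some $(e',j')$ with $k_{e'}\in b$ and $s_{e'}(j')=s(j)$.
\end{claim}

Suppose not, and put $n=s(j)$. Define a Borel map $\varphi:2^\om\to2^\om$ as follows. If $f(tx)$ ends at some $(e',j')$ with $k_{e'}\in b$ and with tail $x'$, let $\varphi(x)=0^m1x'$, where $m=s_{e'}(j')$. By assumption $m\neq n$. In all other cases let $\varphi(x)=0^\om$. Then
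$$x\in D_n\iff tx\in W_a\iff f(tx)\in W_b\iff\varphi(x)\in D(\om\setminus\{n\}).$$
This contradicts $n\in N$, and the claim is proved.

We apply the claim for $j=1,2,\ldots,|s|$ in turn, starting with $t=0^e1$. At step $j$ it gives $x$ and a pair $(e_j,i_j)$ at which $f(tx)$ ends. Let $t'$ be the part of $f(tx)$ before its tail. By continuity there is a prefix $u_j$ of $x$ such that $f$ maps $[tu_j]$ into $[t']$. We continue with $tu_j\#$ in place of $t$.

The word obtained at the next step begins with $t'$, so $e_{j+1}=e_j$ and $i_{j+1}\geq i_j$. By (ii) we have $s(j+1)\neq s(j)$, hence $i_{j+1}>i_j$. Thus $s$ is a subsequence of $s_{e_1}$. By (iii), $k=k_{e_1}\in b$. \ep
\end{proof}

\noindent{\it End of Proof of Theorem \ref{main}.}
By Lemma \ref{transfer} we may assume that $\mathcal C=\Si^1_1$. Part (a) is Theorem \ref{sharp}. Assume that $0^\sharp$ does not exist.

Every countable partial order embeds into the countable atomless Boolean algebra. This algebra is realized by the subsets of $\om$ which are periodic with period a power of $2$. Replacing $a$ by $\{0\}\cup\{i+1\mid i\in a\}$, we get an embedding into the nonempty recursive sets, ordered by inclusion. By Lemma \ref{patterns}, the map $a\mapsto W_a^-$ embeds these into the Wadge degrees of non Borel $\Si^1_1$ sets.

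For undecidability, note that the degrees of $A,B\subseteq2^\om$ have a least upper bound, the degree of $A\oplus B=0A\cup1B$. Call a degree \emph{prime} if, whenever it is below the least upper bound of two degrees, it is below one of them. This is a first order property.

The degree of $W_a^-$ is prime for each recursive $a$. Indeed, a reduction of $W_a^-$ to $A\oplus B$ maps some cylinder $[0^m]$ into $[0]$ or into $[1]$. So it suffices to reduce $W_a$ to itself by a map with range in $[0^m]$. For each $e$ choose $e'\geq e+m$ with $s_{e'}=s_e$. Send $0^e1w$ to $0^{e'}1w$, and send all other words to $0^\om$.

A finite nonempty antichain of prime degrees is definable from one parameter, since it is the set of maximal prime degrees below its least upper bound. Now take a finite bipartite graph whose sides are disjoint nonempty sets $I,J\subseteq\om$. Associate $a_i=\{i\}$ with $i\in I$, and associate with $j\in J$ the set $a_j$ consisting of $j$ and its neighbours. The degrees of the sets $W^-_{a_i}$ and those of the sets $W^-_{a_j}$ form two antichains of prime degrees, and the order between them is the edge relation. So all such graphs are interpretable by fixed formulas with two parameters. The theory of finite bipartite graphs is hereditarily undecidable, and this property passes through interpretations with parameters \cite{Nies}. \ep

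\begin{corollary}
For every class $\mathcal C$ as in Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
\item[(a)] $0^\sharp$ exists.
\item[(b)] The Wadge order on $\mathcal C$ is well founded.
\item[(c)] The Wadge order on $\mathcal C$ has no infinite antichain.
\item[(d)] Some countable partial order does not embed into the Wadge degrees of $\mathcal C$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $0^\sharp$ does not exist, infinite antichains and descending chains occur in $\BCL$ even for Kleene reducibility. By Lemma \ref{transfer} and the proof of Theorem \ref{bold}, they are given by the complements of the sets $D(\{n\})$ and $D(\om\setminus\{0,\ldots,n-1\})$ respectively, for $n\in N$.
\end{remark}

\section{Concluding remarks}

The Wadge degrees of context free $\om$-languages form a hierarchy exactly when $0^\sharp$ exists, and otherwise they form a universal countable partial order. The sets $W_a$ which witness the second case are defined once and for all. The same definitions give pairwise Wadge equivalent sets, for nonempty recursive $a$, when $0^\sharp$ exists.

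Two questions remain. Lemma \ref{patterns} uses the continuity of reductions in an essential way. We do not know whether the nonexistence of $0^\sharp$ implies that every countable partial order embeds into the Kleene degrees of \emph{lightface} $\Si^1_1$ sets. Nor do we know whether, when some real has no sharp, there can be a minimal Kleene degree of non Borel analytic sets.

\end{document}
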